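\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{The fundamental gap of simplices in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a domain of diameter $d$ with Dirichlet eigenvalues $\lambda_1<\lambda_2\le\cdots$, let
$$\xi=d^2(\lambda_2-\lambda_1).$$
Lu and Rowlett proved that the equilateral triangle minimizes $\xi$ among triangles, and conjectured that the regular simplex does so in every dimension. We prove that \emph{every simplex satisfies
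$$\lambda_2-\lambda_1\ge c\,\frac{\sqrt{\lambda_1}}{d},$$
where $c>0$ is independent of the dimension.} Up to the value of $c$, this is sharp in each dimension $n\ge3$. It follows that $\xi$ diverges under every kind of collapse, and that a gap-minimizing $n$-simplex exists. The minimum has exact order $n^{3/2}$, whereas the gap of the regular simplex has order $n^2$, so the conjecture is false in all large dimensions. It is false in dimension three as well: the regular tetrahedron is not even a local minimizer.
\end{abstract}

\maketitle

\section{Introduction}
Consider a bounded convex domain $\Omega\subset\R^n$ of diameter $d$, and let $\lambda_1<\lambda_2$ be the two lowest eigenvalues of its Dirichlet Laplacian. We write
$$\gamma=\lambda_2-\lambda_1,\qquad \xi(\Omega)=d^2\gamma$$
for the \emph{fundamental gap} and the scale invariant \emph{gap function}. The number $\gamma$ is the rate at which Brownian motion, conditioned never to leave $\Omega$, forgets its starting point. How slow this can be is settled by the following theorem \cite{ac}.

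\begin{theorem}[Andrews--Clutterbuck]
Every bounded convex domain satisfies $\xi\ge3\pi^2$.
\end{theorem}

Long thin boxes approach this bound in every dimension. Amato, Bucur and Fragal\`a \cite{abf} showed that for $n\ge2$ the excess $\xi-3\pi^2$ is at least $c_n(w/d)^6$, where $w$ is the minimal width. Simplices, which cannot imitate a box, have a much larger gap. Let $\M_n$ be the moduli space of $n$-simplices up to similarity, and let $T_n$ be the regular simplex. The main theorem of \cite{lr} confirmed a conjecture of Antunes and Freitas \cite{af}.

\begin{theorem}[Lu--Rowlett]
On $\M_2$ one has $\xi\ge64\pi^2/9$, with equality only at $T_2$.
\end{theorem}

In higher dimensions, Lu and Rowlett showed that $\xi\ge C_Yh^{-4/3}$ for a simplex of small height $h$ over a \emph{fixed} base $Y$; see also \cite{lr2}. This does not cover collapse in several directions at once, and they left the following questions open.
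\begin{quote}
Must the gap diverge however a simplex collapses? Is there a gap-minimizing $n$-simplex? Is it regular?
\end{quote}
They conjectured that $T_n$ is the unique minimizer for all $n\ge2$ \cite[Conjecture 2]{lr}. We know of no earlier answer to these questions. Our main result is a lower bound valid for all simplices.

\begin{theorem}\label{th:main}
There is a universal constant $c>0$ such that every simplex, in every dimension, satisfies
\begin{equation}\label{eq:main}
\lambda_2-\lambda_1\ge c\,\frac{\sqrt{\lambda_1}}{d}.
\end{equation}
In each fixed dimension $n\ge3$, the inequality fails for any $c>4\sqrt3$.
\end{theorem}

The proof gives $c=4/K$, where $K$ is the constant in Theorem \ref{th:kls} below. By \cite{bk}, one may take $c=4/25$. The first two questions are then answered affirmatively.

\begin{cor}\label{cor}
Every simplex satisfies $\xi\ge\pi c\,d/w$. In particular, $\xi$ is proper on $\M_n$ and attains its minimum. For $n\ge3$, no higher power of $d/w$ is possible, even with a constant depending on $n$.
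\end{cor}

Thus the exponent $4/3$ is special to a fixed base, and the uniform exponent is $1$. Theorem \ref{th:main} also gives the true size of the minimum.

\begin{theorem}\label{th:order}
With the same constant $c$,
$$c\,n^{3/2}\le\min_{\M_n}\xi\le\bigl(16\sqrt3+o(1)\bigr)n^{3/2}\quad\text{as }n\to\infty,$$
whereas
$$\frac{c}{\sqrt2}\,n^2\le\xi(T_n)\le16(n+1)^2.$$
\end{theorem}

So in high dimensions the regular simplex misses the minimum by a factor of order $\sqrt n$. One might hope that the conjecture survives in low dimensions, but it fails at the first opportunity.

\begin{theorem}\label{th:tet}
The regular tetrahedron is not a local minimizer of $\xi$ on $\M_3$. Slightly shortening two opposite edges by the same amount strictly decreases $\xi$.
\end{theorem}

The proof of Theorem \ref{th:main} draws on two recent advances in convex geometry. One is the moment-coordinate argument in OpenAI's proof of the logarithmic Brunn--Minkowski inequality \cite{oai}, which Liu, Sun and Xiong \cite{lsx} extended from symmetric to centered bodies. We apply it to Brownian loops in the simplex, to bound the covariance of the ground state. Conditioned Brownian motion was used in a related way by Faifman and Polterovich \cite{fp}, to prove convexity properties of $\lambda_1$. The other advance is the resolution of the Kannan--Lov\'asz--Simonovits conjecture \cite{bkl}, which converts a covariance bound into a spectral gap. Theorem \ref{th:tet} depends on neither, and its proof needs no computer.

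The plan is as follows. In \S2 we prove a covariance estimate in finite dimensions, and in \S3 we deduce \eqref{eq:main}. In \S4 we construct simplices with small gap, and complete the proofs of Theorems \ref{th:main} and \ref{th:order} and Corollary \ref{cor}. The tetrahedron is treated in \S5. What remains open is described in \S6.

\section{A covariance estimate for log-concave measures}
We begin with some notation. We write $s_-=\max(-s,0)$ and $B:B'=\tr(B^TB')$. Expectation with respect to the probability measure at hand is denoted by $\E$. In \S2.1 and \S2.2, repeated indices are summed.

\begin{proposition}\label{pr:cov}
On $\R^m$ let
$$V=Q+\sum_jc_j(\ell_j)_-^2,$$
where $Q$ is a nonnegative quadratic form, the $\ell_j$ are finitely many nonconstant affine functions, and $c_j>0$. Assume that $V\ge\epsilon_0|x|^2-C$ for some $\epsilon_0>0$. For the probability measure proportional to $e^{-V}dx$, put
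$$F_j=2c_j\,\E(\ell_j)_-,\qquad U_j=c_j\,\E(\ell_j)_-^2.$$
Then for all real numbers $z_j$,
$$\Var\Bigl(\sum_jz_j\ell_j\Bigr)\le\sum_jz_j^2\,\frac{F_j\,\E\ell_j+4U_j}{F_j^2}.$$
\end{proposition}

One should think of $F_j$ as the force exerted by a soft wall at $\ell_j=0$. The proposition is an infinitesimal form of the centered logarithmic Brunn--Minkowski inequality, tested on translations. Lemmas \ref{le:dense} and \ref{le:tensor} come from \cite{oai}, where the measure is even; see also \cite{lsx}. We include proofs because our measures have no symmetry.

\subsection{Moment coordinates}
Let $\mu=e^{-V}dx$ be a centered probability measure, with $V$ smooth and $\epsilon I\le V''\le CI$. We use the following known fact \cite{bb,ck,k1}, \cite[Corollary 2.4]{fathi}. \emph{There is a smooth convex function $\varphi$ on $\R^m$ such that $x=\n\varphi(y)$ is a diffeomorphism of $\R^m$, the Hessian $\varphi''$ is positive definite and bounded above, and}
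\begin{equation}\label{eq:ma}
\log\det\varphi''=V(\n\varphi)-\varphi.
\end{equation}
A detailed derivation from the compactly supported case is given in \cite[\S3]{oai}.\footnote{Evenness serves two purposes there. It centers the restrictions of $\mu$ to large balls, which a translation also does. It also makes their potentials $\varphi_R$ uniformly coercive. For this, place the minimum of $\varphi_R$ at $0$, and integrate the inequality $\varphi_R(y)-\varphi_R(0)\ge(y\cdot\n\varphi_R(z))_+-z\cdot\n\varphi_R(z)$ against $e^{-\varphi_R(z)}dz$. The result is $\varphi_R(y)-\varphi_R(0)\ge c'|y|-m$, with $c'>0$ independent of $R$.}

Regard $\tau=\varphi''$ as a function of $x$, and let $\pa_a$ denote derivatives in $x$. Derivatives in $y$ are then $\tau_{ab}\pa_b$, so that $C_{abc}=\tau_{ad}\pa_d\tau_{bc}$ is totally symmetric. Define
$$\delta Y=Y\cdot\n V-\operatorname{div}Y,\qquad Au=\delta(\tau\n u).$$
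Thus $\delta$ is the adjoint of $\n$ in $L^2(\mu)$; on matrices it acts row by row. Differentiating \eqref{eq:ma} once and twice in $y$ gives
\begin{equation}\label{eq:calabi}
\delta\tau=x,\qquad \tau=A\tau+\tau V''\tau+\Gamma,\qquad \Gamma_{ab}=\tr(\tau^{-1}C_a\tau^{-1}C_b),
\end{equation}
where $C_a$ is the matrix $(C_{abc})_{b,c}$. In particular, $Au=x\cdot\n u-\tau:\n^2u$.

For $u\in C_c^\infty(\R^m)$, set
$$H=\n^2u,\qquad B=\tau H\tau,\qquad W=\delta B.$$
Expanding, $W_a=(\tau Hx)_a-C_{abc}H_{bc}-\tau_{ab}\tau_{cd}\,\pa_b\pa_c\pa_du$. This says that
\begin{equation}\label{eq:W}
W=\tau\n(A-1)u,\qquad \delta W=A(A-1)u.
\end{equation}

\begin{lemma}\label{le:dense}
The functions $A(A-1)u$, $u\in C_c^\infty$, are dense in the orthogonal complement of the affine functions in $L^2(\mu)$.
\end{lemma}

\begin{proof}
These functions lie in that complement, since $A1=0$ and $Ax=x$. The metric $\tau^{-1}$ is complete because $\tau$ is bounded, and $A$ is its weighted Laplacian. By Chernoff's theorem \cite{ch}, all powers of $A$ are essentially self-adjoint on $C_c^\infty$, and hence so is $A(A-1)$. If $g$ is orthogonal to the range, there are therefore $u_k\in C_c^\infty$ with $u_k\to g$ and $A(A-1)u_k\to0$ in $L^2(\mu)$. By \eqref{eq:W},
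$$\E\,u\,A(A-1)u=\E\,H:B=\E\,|\tau^{1/2}H\tau^{1/2}|^2.$$
So $\n^2u_k\to0$ locally in $L^2$, and $g$ is affine.
\end{proof}

\subsection{The tensor estimate}
\begin{lemma}\label{le:tensor}
Let $J=\E\tr(V''B\tau^{-1}B)$. Then $\E\,\pa_aW_b\,\pa_bW_a\ge J$.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, $S_{bc}=\tau_{ca}\pa_aW_b$ is a Hessian in $y$, so it is symmetric. Using the inner product $\langle S,S'\rangle=\tr(\tau^{-1}S\tau^{-1}S')$,
$$\pa_aW_b\,\pa_bW_a=\langle S,S\rangle\ge2\langle S,B\rangle-\langle B,B\rangle.$$
We have $\pa_aW=\delta(\pa_aB)+B\n\pa_aV$, so integration by parts gives
$$\E\langle S,B\rangle=\E\,\pa_aW_b(\tau H)_{ab}=J+\E\,\pa_aB_{bc}\,\pa_c(\tau H)_{ab}.$$
Pairing the second identity in \eqref{eq:calabi} with $H\tau H$ gives
$$\E\langle B,B\rangle=J+\E\bigl[\tau_{cd}\,\pa_c\tau_{ab}\,\pa_d(H\tau H)_{ab}+\Gamma:H\tau H\bigr].$$
Hence $\E[2\langle S,B\rangle-\langle B,B\rangle]-J$ is the expectation of an expression invariant under linear changes of coordinates. At a given point we may assume $\tau=I$ and $H=\operatorname{diag}(h_a)$. Abbreviating $T=\pa_a\pa_b\pa_cu$ and $C=C_{abc}$, the expression is
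$$\sum_{a,b,c}\Bigl[2\bigl(T+(h_b+h_c)C\bigr)(T+h_bC)-C\bigl((h_a+h_b)T+h_ah_bC\bigr)-h_a^2C^2\Bigr].$$
Both $T$ and $C$ are symmetric. Averaging over permutations of $a,b,c$ turns the summand into
$$2\Bigl(T+\frac{h_a+h_b+h_c}{3}\,C\Bigr)^2+\frac{C^2}{18}\bigl[(h_a-h_b)^2+(h_b-h_c)^2+(h_c-h_a)^2\bigr],$$
which is nonnegative.
\end{proof}

\subsection{Proof of Proposition \ref{pr:cov}}
Add $\epsilon|x|^2$ to $Q$, and replace $c_js_-^2$ by its convolution $P_j(s)$ with a centered Gaussian of variance $\epsilon$. The new potential $V$ is smooth, and $V''$ is bounded above and below. Moreover $P_j''>0$, and $P_j'^2\le2P_jP_j''$ by the Cauchy--Schwarz inequality. Translate so that $\mu$ is centered, write $a_j=\n\ell_j$, and evaluate $P_j$ and its derivatives at $\ell_j$.

Fix $\eta\in\R^m$ and $u\in C_c^\infty$, and let $Y=\eta+W$. Bochner's formula and Lemma \ref{le:tensor} give
\begin{equation}\label{eq:boch}
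\E(\delta Y)^2=\E\bigl[Y\cdot V''Y+\tr\bigl((\n W)^2\bigr)\bigr]\ge\sum_jG_j,
\end{equation}
where
$$G_j=\E\,P_j''\bigl[(a_j\cdot Y)^2+|\tau^{-1/2}Ba_j|^2\bigr].$$
We drop the index $j$ for a moment. Since $W=\delta B$ and $\delta\tau=x$,
$$(a\cdot\eta)\,\E P'=\E\bigl[P'\,a\cdot Y\bigr]-\E\bigl[P''\,a\cdot Ba\bigr],\qquad \E\bigl[P''\,a\cdot\tau a\bigr]=\E\bigl[(a\cdot x)P'\bigr].$$
The Cauchy--Schwarz inequality now yields
$$(a\cdot\eta)^2(\E P')^2\le G\;\E\Bigl[\frac{P'^2}{P''}+P''\,a\cdot\tau a\Bigr]\le\kappa\,G,\qquad \kappa:=\E\bigl[2P+(\ell-\E\ell)P'\bigr].$$

Take $e=\sum z_ja_j$ and $\eta=\Cov(\mu)e$. Then $\E[\eta\cdot\n V]=0$ and $\E[(\eta\cdot\n V)x]=\eta$, so the orthogonal projection of $\eta\cdot\n V$ onto the affine functions is $e\cdot x$. By Lemma \ref{le:dense}, we can choose $u$ to make $\delta Y=\eta\cdot\n V+A(A-1)u$ as close as we like to $e\cdot x$. Thus \eqref{eq:boch} gives
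$$\Var(e\cdot x)\ge\sum_j\frac{(\E P_j')^2}{\kappa_j}(a_j\cdot\eta)^2.$$
On the other hand, $\Var(e\cdot x)=\sum z_j\,a_j\cdot\eta$. One more application of Cauchy--Schwarz shows that
$$\Var(e\cdot x)\le\sum_j\frac{z_j^2\kappa_j}{(\E P_j')^2}.$$
As $\epsilon\to0$, dominated convergence gives $\E P_j'\to-F_j$ and $\kappa_j\to F_j\,\E\ell_j+4U_j$. \qed

\section{A dimension-free lower bound for the gap of simplices}
Let $X$ be a simplex with vertices $v_0,\dots,v_n$ and barycentric coordinates $\ell_0,\dots,\ell_n$. Let $\phi>0$ be its normalized first eigenfunction. The measure $\mu=\phi^2dx$ is log-concave \cite{bl}, and we denote its barycenter by $\bar x$.

\begin{proposition}\label{pr:var}
If $e$ is a unit vector and $z(x)=e\cdot(x-\bar x)$, then
$$\bigl(\Var_\mu z\bigr)^2\le\frac1{4\lambda_1}\sum_{i=0}^n\ell_i(\bar x)\,z(v_i)^2.$$
\end{proposition}

We shall apply Proposition \ref{pr:cov} to loops in $\R^n$, with one wall for each facet and each instant of time. The special feature of a simplex is that all the walls exert the same force.

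\subsection{Soft walls}
For $k>0$, let
$$U=k\sum_i(\ell_i)_-^2,\qquad \mathcal H=-\Delta+U\quad\text{on }\R^n.$$
The potential grows quadratically, so $\mathcal H$ has eigenvalues $E_1<E_2\le\cdots$ and orthonormal eigenfunctions $\psi_1>0,\psi_2,\dots$. Write $\langle g\rangle=\int g\psi_1^2$.

Translation invariance of the kinetic energy gives $\langle\n U\rangle=0$. The only linear relation among the $\n\ell_i$ is $\sum\n\ell_i=0$, so
$$F:=2k\langle(\ell_i)_-\rangle\quad\text{does not depend on }i.$$
Since $\sum\ell_i=1$, the virial identity reads
\begin{equation}\label{eq:virial}
2\int|\n\psi_1|^2=\bigl\langle(x-\langle x\rangle)\cdot\n U\bigr\rangle=2\langle U\rangle+F.
\end{equation}

Now let $k\to\infty$. Since $E_1\le\lambda_1$, the functions $\psi_1$ are bounded in $H^1$, and $\sum\langle(\ell_i)_-^2\rangle\le\lambda_1/k$. They are therefore precompact in $L^2((1+|x|^2)dx)$. Any limit is nonnegative, lies in $H_0^1(X)$, and has Dirichlet integral at most $\lambda_1$, so it is $\phi$. By lower semicontinuity and \eqref{eq:virial},
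\begin{equation}\label{eq:limits}
\int|\n\psi_1|^2\to\lambda_1,\qquad\langle U\rangle\to0,\qquad F\to2\lambda_1.
\end{equation}

\subsection{Proof of Proposition \ref{pr:var}}
Fix $k$, and for now let $z=e\cdot(x-\langle x\rangle)=\sum z_i\ell_i$, where $z_i=z(v_i)$. Given $L>0$ and an integer $M$, put $h=L/M$. On the space of loops $(\omega_t)_{t\in\Z/M\Z}$ in $\R^n$, consider
$$V(\omega)=\sum_t\frac{|\omega_{t+1}-\omega_t|^2}{4h}+h\sum_tU(\omega_t).$$
This has the form required in Proposition \ref{pr:cov}, and all the $\omega_t$ have the same law. Consequently,
\begin{equation}\label{eq:loop}
\frac1L\Var\Bigl(h\sum_tz(\omega_t)\Bigr)\le\sum_iz_i^2\,\frac{F_i\,\E\ell_i(\omega_0)+4k\,\E\ell_i(\omega_0)_-^2}{F_i^2},
\end{equation}
where $F_i=2k\,\E\ell_i(\omega_0)_-$.

Let $M\to\infty$. The measure comes from sampling a Brownian loop with generator $\Delta$ and weighting it by $\exp(-h\sum U(\omega_t))$. This weight is at most $\exp(-L\min U\circ\omega)$, which makes every power of $\max|\omega|$ integrable. So dominated convergence and the Feynman--Kac formula apply. With $Z=\sum e^{-LE_j}$, any continuous $g$ of at most quadratic growth satisfies
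$$\E g(\omega_0)\to\langle g\rangle_L:=\frac1Z\sum_je^{-LE_j}\int g\psi_j^2.$$
With $z_{ij}=\int z\psi_i\psi_j$, the left side of \eqref{eq:loop} tends to
$$\frac1Z\sum_{i,j}z_{ij}^2\int_0^Le^{-tE_i-(L-t)E_j}\,dt-L\langle z\rangle_L^2.$$

Next let $L\to\infty$. Then $\langle g\rangle_L\to\langle g\rangle$ exponentially fast, and $\langle z\rangle=z_{11}=0$. Keeping only the terms with $i=1$ or $j=1$, we obtain
\begin{equation}\label{eq:chi}
2\sum_{j\ge2}\frac{z_{1j}^2}{E_j-E_1}\le\sum_iz_i^2\,\frac{F\langle\ell_i\rangle+4\langle U\rangle}{F^2}.
\end{equation}
Because $\sum_j(E_j-E_1)z_{1j}^2=\langle|\n z|^2\rangle=1$, the Cauchy--Schwarz inequality shows that the left side of \eqref{eq:chi} is at least $2(\sum_jz_{1j}^2)^2=2\langle z^2\rangle^2$. Letting $k\to\infty$ and using \eqref{eq:limits} completes the proof. \qed

\subsection{Proof of the lower bound in Theorem \ref{th:main}}
We use the following result of \cite{bkl}, whose proof builds on work of Song and Zhang. The value $K=25$ is obtained in \cite{bk}.

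\begin{theorem}[Bizeul--Klartag--Lehec]\label{th:kls}
There is a universal constant $K$ such that every log-concave probability measure $\mu$ on $\R^n$, and every locally Lipschitz $g\in L^2(\mu)$, satisfy
$$\Var_\mu g\le K\,\|\Cov(\mu)\|_{\mathrm{op}}\int|\n g|^2d\mu.$$
\end{theorem}

If $\phi_2$ is a normalized second eigenfunction, then $g=\phi_2/\phi$ has variance $1$ and $\int|\n g|^2d\mu=\gamma$. So Proposition \ref{pr:var} gives
\begin{equation}\label{eq:sigma}
\gamma\ge\frac2K\,\frac{\sqrt{\lambda_1}}{\sigma},\qquad\sigma^2:=\max_{|e|=1}\sum_i\ell_i(\bar x)\bigl(e\cdot(v_i-\bar x)\bigr)^2.
\end{equation}
The sum is the variance of a random variable taking values in an interval of length $d$. Hence $\sigma\le d/2$, and \eqref{eq:main} holds with $c=4/K$. \qed

\smallskip
Klartag's earlier version of Theorem \ref{th:kls}, with $C\log(n+1)$ in place of $K$ \cite{k2}, would give our results with $c$ of order $1/\log(n+1)$. That already suffices for the existence of minimizers, and for the failure of the conjecture in high dimensions.

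\section{Theorem \ref{th:main} is sharp for \emph{joins}}
\subsection{Estimates for the first eigenvalue}
Every $n$-simplex satisfies
\begin{equation}\label{eq:l1low}
\lambda_1\ge n^3/d^2.
\end{equation}
Indeed, the Euclidean logarithmic Sobolev inequality and Jensen's inequality give
$$-\log|X|\le\int\phi^2\log\phi^2\le\frac n2\log\frac{2\lambda_1}{\pi en}.$$
Among simplices of diameter $d$ the regular one has the largest volume, so
$$|X|\le\frac{\sqrt{n+1}}{n!}\Bigl(\frac d{\sqrt2}\Bigr)^n\le\Bigl(\frac{ed}{\sqrt2\,n}\Bigr)^n.$$
Together these give $\lambda_1\ge(\pi/e)n^3/d^2$.

For a regular simplex with $k$ vertices and edge $a$, we use the test function $\prod\ell_i^{3/2}$. Here $\n\ell_i\cdot\n\ell_j=2a^{-2}(\delta_{ij}-1/k)$. Under the density proportional to $\prod\ell_i^3$, the means of $\ell_i^{-2}$ and of $(\ell_i\ell_j)^{-1}$, $i\ne j$, are $(4k-1)(4k-2)$ times $1/6$ and $1/9$, respectively. Thus
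\begin{equation}\label{eq:l1up}
\lambda_1\le\frac{(k-1)(4k-1)(4k-2)}{4a^2}\le\frac{4k^2(k-1)}{a^2}.
\end{equation}
We also recall that, by the variational principle applied to $z\phi$,
\begin{equation}\label{eq:lin}
\gamma\Var_\mu z\le|\n z|^2\quad\text{for every affine function }z.
\end{equation}

\subsection{Projective deformation of a join}
Let $P$ and $P'$ be regular simplices of positive dimension, centered at the origin, with circumradii at most $1/2$ and \emph{the same} first eigenvalue $\Lambda$. Their \emph{join} is the simplex
$$X=\Bigl\{\bigl(y,y',\zeta/\sqrt8\bigr):\ |\zeta|<1,\ y\in\tfrac{1+\zeta}2P,\ y'\in\tfrac{1-\zeta}2P'\Bigr\}.$$
It has dimension $n=\dim P+\dim P'+1$ and diameter at most $1$.

\begin{proposition}\label{pr:join}
Along any sequence of joins with $\Lambda\to\infty$, of fixed or varying dimension,
$$\lambda_1=(8+o(1))\Lambda,\qquad\gamma^2\le(96+o(1))\lambda_1.$$
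\end{proposition}

\begin{proof}
We work in the coordinates $x=(y,y',\zeta)$, in which the energy density is $|D\phi|^2=|\phi_y|^2+|\phi_{y'}|^2+8\phi_\zeta^2$. Normalize $\int\phi^2dx=1$, and let $\E$ refer to $\phi^2dx$.

We first show that $\phi$ concentrates at the origin. The join contains $\frac{1-\epsilon}2P\times\frac{1-\epsilon}2P'\times(-\epsilon,\epsilon)$ for each $0<\epsilon<1$, so $\lambda_1\le(8+o(1))\Lambda$. The Poincar\'e inequality on the slices gives
$$\int|\phi_y|^2+|\phi_{y'}|^2\ge\Lambda\,\E\Bigl[\frac4{(1+\zeta)^2}+\frac4{(1-\zeta)^2}\Bigr]\ge8\Lambda(1+\E\zeta^2).$$
Therefore $\lambda_1=(8+o(1))\Lambda$, $\E\zeta^2\to0$, and $\int\phi_\zeta^2=o(\lambda_1)$. By \eqref{eq:l1low}, $n\le\lambda_1^{1/3}$. The means of $y$ and $y'$ vanish by symmetry, so \eqref{eq:lin} and \eqref{eq:main} give $\E(|y|^2+|y'|^2)\le n/\gamma\to0$. Testing the eigenvalue equation with $|x|^2\phi$, we find
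\begin{equation}\label{eq:small}
\int|x|^2|D\phi|^2=\lambda_1\E|x|^2+n+7=o(\lambda_1).
\end{equation}
In particular, $R:=x\cdot\n\phi+\frac{n+1}2\phi$ satisfies $\int R^2=o(\lambda_1)$.

\emph{The idea is that a projective symmetry of $X$ moves $\phi$ along the axis at little cost in energy.} For $|\beta|<1$, the map
$$\Phi_\beta(y,y',\zeta)=\frac{\bigl((1+\beta)y,\ (1-\beta)y',\ \zeta+\beta\bigr)}{1+\beta\zeta}$$
preserves $X$ and has inverse $\Phi_{-\beta}$. Its Jacobian $J_\beta$ is a constant multiple of $(1+\beta\zeta)^{-n-1}$. The function $\psi=\sqrt{J_\beta}\;\phi\circ\Phi_\beta$ lies in $H_0^1$ and has unit norm. Changing variables,
$$\int|D\psi|^2=\int\frac{(1-\beta\zeta)^2}{(1-\beta^2)^2}\Bigl[(1+\beta)^2|\phi_y|^2+(1-\beta)^2|\phi_{y'}|^2+8(\phi_\zeta-\beta R)^2\Bigr].$$
This is minimal at $\beta=0$. For fixed $X$ it therefore equals $\lambda_1+\mathcal E\beta^2+O(\beta^3)$, where
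\begin{align*}
\mathcal E={}&\int(3-4\zeta+\zeta^2)|\phi_y|^2+(3+4\zeta+\zeta^2)|\phi_{y'}|^2\\
&+8\int(2+\zeta^2)\phi_\zeta^2+4\zeta\phi_\zeta R+R^2.
\end{align*}
By \eqref{eq:small} and the estimates for $\phi_\zeta$ and $R$, we have $\mathcal E=(3+o(1))\lambda_1$.

Let $\psi^\perp$ be the component of $\psi$ orthogonal to $\phi$. Then $\gamma\|\psi^\perp\|^2\le\mathcal E\beta^2+O(\beta^3)$, and so
$$\Bigl|\int(\zeta-\E\zeta)\psi^2\Bigr|\le2\sqrt{\Var\zeta}\,\|\psi^\perp\|+O(\beta^2).$$
The integral on the left is
$$\E\frac{\zeta-\beta}{1-\beta\zeta}-\E\zeta=-\beta(1-\E\zeta^2)+O(\beta^2).$$
Since $\Var\zeta\le8/\gamma$ by \eqref{eq:lin}, letting $\beta\to0$ gives $\gamma^2(1-\E\zeta^2)^2\le32\,\mathcal E$.
\end{proof}

\subsection{Proofs of Theorem \ref{th:main} and Corollary \ref{cor}}
Fix $n\ge3$, and let $P$ and $P'$ shrink to points. Then $d^2\to1/2$, so Proposition \ref{pr:join} gives $d^2\gamma^2\le(48+o(1))\lambda_1$. This proves the last assertion of Theorem \ref{th:main}.

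The one dimensional Poincar\'e inequality gives $\lambda_1\ge\pi^2/w^2$, so \eqref{eq:main} implies $\xi\ge\pi c\,d/w$. The simplices with $d=1$ and $w\ge w_0>0$ form a compact subset of $\M_n$, on which $\xi$ is continuous. Hence $\xi$ is proper and attains its minimum. Finally, a simplex contains a ball of radius $w/(n+1)$, so $\lambda_1\le C_n/w^2$. The shrinking joins thus have $w\to0$ and $\xi\le C_n'\,d/w$. \qed

\subsection{Proof of Theorem \ref{th:order}}
The lower bound for the minimum follows from \eqref{eq:main} and \eqref{eq:l1low}. For the upper bound, take regular simplices of edge $1/\sqrt2$ with $\lceil(n+1)/2\rceil$ and $\lfloor(n+1)/2\rfloor$ vertices. Their circumradii are less than $1/2$. Shrink one of them, if necessary, until their first eigenvalues agree. Then $\Lambda\to\infty$ by \eqref{eq:l1low}, and $\Lambda\le(1+o(1))n^3$ by \eqref{eq:l1up}. By Proposition \ref{pr:join}, their join satisfies
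$$\xi^2\le\gamma^2\le(768+o(1))n^3.$$

For $T_n$ with unit edges, $\ell_i(\bar x)=1/(n+1)$ and $\sigma^2=1/(2n+2)$. So \eqref{eq:sigma} and \eqref{eq:l1low} give $\gamma\ge2\sqrt2\,n^2/K=c\,n^2/\sqrt2$. In the other direction, \eqref{eq:lin} and the uncertainty principle give $\gamma\le4\int(\pa_j\phi)^2$ for each $j$. Hence $\gamma\le4\lambda_1/n\le16(n+1)^2$ by \eqref{eq:l1up}. \qed

\section{The regular tetrahedron is not a local gap minimizer}
In this section $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product, and $\langle Hg,g\rangle$ is understood as a quadratic form. On
$$\Omega=\{(x,y,t):|x|<t,\ |y|<\pi-t\},$$
consider the Dirichlet operators
$$H_p=-\pa_x^2-\pa_y^2-p\,\pa_t^2.$$
After rescaling $t$, the operator $H_p$ is the Laplacian of the tetrahedron $X_p$ with vertices $(0,\pm\pi,0)$ and $(\pm\pi,0,\pi/\sqrt p)$. Two opposite edges of $X_p$ have length $2\pi$, and the other four have length $\pi\sqrt{2+1/p}$. Thus $X_{1/2}$ is regular, and we write $H=H_{1/2}$. Its eigenfunctions are not explicit, so we shall compare it with $X_1$, whose eigenfunctions are \cite{kmv}.

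\subsection{Eigenfunctions and eigenvalues of the tetrahedron $X_1$}
In the coordinates $\theta=(x,t,\pi-y)$, the quarter $x,y>0$ of $\Omega$ is the region $0<\theta_1<\theta_2<\theta_3<\pi$. The eigenfunctions of $H_1$ with given parities in $x$ and $y$ are therefore the determinants $\det(f_i(\theta_j))$. Here $f_1,f_2,f_3$ are distinct eigenfunctions of $(0,\pi)$ with the corresponding Neumann or Dirichlet conditions. The lowest eigenvalues, all simple within their class, are as follows.
\begin{center}
\begin{tabular}{ll}
even in $x$ and $y$: & $5,\ 10,\ \dots$\\
odd in $x$, even in $y$ (or vice versa): & $35/4,\ 59/4,\ \dots$\\
odd in $x$ and $y$: & $14,\ \dots$
\end{tabular}
\end{center}
Let $v$ be the normalized eigenfunction for $35/4$ which is odd in $x$.

\begin{lemma}\label{le:v}
We have $\|v_t\|^2=\dfrac{35}{12}+\dfrac{77}{36\pi^2}$. Hence $\langle Hv,v\rangle=\frac{35}4-\frac12\|v_t\|^2<7.185$.
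\end{lemma}

\begin{proof}
We may work on the quarter, where $\det(f_i(\theta_j))$ has unit norm for $f_i(\theta)=\sqrt{2/\pi}\sin(i-\frac12)\theta$. Let $f=(f_1,f_2,f_3)$ and $s_m=\sin mt$. Then
$$b:=\pi f(t)\times f'(t)=(s_4-4s_1,\ 3s_2-2s_3,\ s_2-2s_1),$$
and $\pi\int_0^tff^T=tI+R$, where
$$R=\begin{pmatrix}-s_1&s_1-s_2/2&s_2/2-s_3/3\\ s_1-s_2/2&-s_3/3&s_1-s_4/4\\ s_2/2-s_3/3&s_1-s_4/4&-s_5/5\end{pmatrix}.$$
Rellich's identity for the field $(t-\pi/2)\pa_t$ gives
$$2\|v_t\|^2=\int(t-\pi/2)\,\nu_t\,|\n v|^2\,dS,$$
where $\nu$ is the outward normal, and the integral is over the faces $\theta_2=\theta_3$ and $\theta_1=\theta_2$. On these faces $|\n v|^2=2(f(\theta_j)\cdot b)^2/\pi^2$, with $j=1$ and $j=3$ respectively. Therefore
$$\|v_t\|^2=\frac1{2\pi^3}\int_0^\pi\Bigl[(2t-\pi)^2|b|^2+2(2t-\pi)\,b\cdot Rb\Bigr]dt.$$
Only even frequencies contribute. The relevant parts of $|b|^2$ and $b\cdot Rb$ are, respectively,
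$$20s_1^2+10s_2^2+4s_3^2+s_4^2\quad\text{and}\quad-\tfrac{177}{10}s_2+\tfrac{487}{60}s_4-\tfrac{19}{30}s_6+\tfrac{101}{120}s_8.$$
Now $\int_0^\pi(2t-\pi)^2s_m^2=\pi^3/6-\pi/m^2$ and $\int_0^\pi(2t-\pi)s_{2m}=-\pi/m$. So the integral is $\frac{35}6\pi^3-\frac{3313}{144}\pi+\frac{3929}{144}\pi$.
\end{proof}

\subsection{The second eigenspace of the regular tetrahedron}
Let $\lambda_1,\lambda_2$ be the first two eigenvalues of $H$, and let $\phi$ be its first eigenfunction. Let $\lambda$ be the lowest eigenvalue of $H$ on functions odd in $x$. It is simple in that class, and its normalized eigenfunction $u$ is even in $y$. By Lemma \ref{le:v}, $\lambda<7.185$.

If $g$ is invariant under all symmetries of the regular tetrahedron, its energy is the same in every direction. Thus
\begin{equation}\label{eq:iso}
\tfrac12\|g_t\|^2=\tfrac13\langle Hg,g\rangle,\qquad\langle H_1g,g\rangle=\tfrac43\langle Hg,g\rangle.
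\end{equation}
Taking $g=\phi$ shows that $\lambda_1\ge15/4$. We also claim that $\lambda_2=\lambda$. Otherwise $\lambda_2<\lambda$, and the first two eigenfunctions are even under all six reflections, since these are conjugate. They are then invariant, and \eqref{eq:iso} with the min-max principle gives $\frac43\lambda_2\ge10$. This contradicts $\lambda<7.185$.

The regular tetrahedron has three half-turns, about orthogonal unit vectors $e_1,e_2,e_3$. We take $e_3$ along the $t$-axis. Let $E_i$ consist of the $\lambda$-eigenfunctions which are fixed by the $i$-th half-turn and negated by the other two. The symmetries permute these spaces, and $u\in E_1\oplus E_2$. The reflection in $x$ exchanges $E_1$ and $E_2$, so taking odd parts embeds $E_1$ in $\R u$. Hence each $E_i$ is spanned by one normalized function $u_i$.

By symmetry, $\|\pa_{e_j}u_i\|^2$ has a common value $\vartheta$ for $i\ne j$, and it equals $\lambda-2\vartheta$ for $i=j$. Since $\pa_tu_1\perp\pa_tu_2$, it follows that
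\begin{equation}\label{eq:theta}
\tfrac12\|u_t\|^2=\vartheta,\qquad\tfrac12\|\pa_tu_3\|^2=\lambda-2\vartheta.
\end{equation}
The half-turns act on $\Omega$ and commute with every $H_p$. So $u_3$ is orthogonal to the first eigenfunction of every $H_p$. It is also orthogonal to both eigenfunctions of $H_1$ for $35/4$, which are negated by the third half-turn. Consequently,
\begin{equation}\label{eq:ten}
2\lambda-2\vartheta=\langle H_1u_3,u_3\rangle\ge10.
\end{equation}

\begin{proposition}\label{pr:tet}
We have $4\vartheta<\lambda+\lambda_1/3$.
\end{proposition}

\begin{proof}
Suppose not. Then $4\vartheta\ge\lambda+5/4$, while $\vartheta\le\lambda-5$ by \eqref{eq:ten}. Hence
\begin{equation}\label{eq:contra}
\lambda\ge\frac{85}{12},\qquad\lambda+\vartheta\ge\frac54\lambda+\frac5{16}\ge\frac{55}6.
\end{equation}
\emph{The first inequality makes $v$ such a good test function that $u$ must be close to it, and this will contradict the second.}

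Write $u=\alpha v+g$ with $g\perp v$. Then $g$ is odd in $x$ and even in $y$, so $\langle H_1g,g\rangle\ge\frac{59}4\|g\|^2$. Since $(H-\lambda)u=0$,
$$\langle(H-\lambda)g,g\rangle=\alpha^2\langle(H-\lambda)v,v\rangle<7.185-\tfrac{85}{12}<0.102.$$
The Poincar\'e inequality on the rectangular slices gives
$$\|g_x\|^2+\|g_y\|^2\ge\min_{0<t<\pi}\Bigl(\frac{\pi^2}{t^2}+\frac{\pi^2}{4(\pi-t)^2}\Bigr)\|g\|^2=(1+4^{-1/3})^3\|g\|^2\ge4\|g\|^2.$$
As $H_1=2H+\pa_x^2+\pa_y^2$, we obtain
$$14.75\,\|g\|^2\le\langle H_1g,g\rangle\le0.204+(2\lambda-4)\|g\|^2\le0.204+10.37\,\|g\|^2.$$
Thus $\|g\|^2<0.047$, and by \eqref{eq:theta},
$$\lambda+\vartheta=\langle H_1u,u\rangle=\tfrac{35}4(1-\|g\|^2)+\langle H_1g,g\rangle\le8.954+1.62\,\|g\|^2<9.04.$$
This contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Proof of Theorem \ref{th:tet}}
Let $p=\frac12-\epsilon$ with $\epsilon>0$ small. Up to scaling, $X_p$ is the regular tetrahedron with two opposite edges shortened, and
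$$d^2=\pi^2(2+1/p)=4\pi^2\bigl(1+\epsilon+O(\epsilon^2)\bigr).$$
The first eigenvalue is simple, so \eqref{eq:iso} gives
$$\lambda_1(X_p)=\lambda_1-\tfrac23\lambda_1\epsilon+O(\epsilon^2).$$
Using $u_3$ as a test function, \eqref{eq:theta} gives
$$\lambda_2(X_p)\le\lambda-2(\lambda-2\vartheta)\epsilon.$$
Therefore
$$\xi(X_p)\le\xi(T_3)+4\pi^2\Bigl(4\vartheta-\lambda-\frac{\lambda_1}3\Bigr)\epsilon+O(\epsilon^2),$$
and the coefficient of $\epsilon$ is negative by Proposition \ref{pr:tet}. \qed

\section{Concluding remarks}
We have shown that the regular simplex is not the minimizer for $n=3$ and for all sufficiently large $n$. Our arguments do not decide the finitely many dimensions in between. The proof in \S5 relies on an exactly solvable tetrahedron close to the regular one, and the constants in Theorem \ref{th:order} are too far apart to help when $n$ is moderate. We expect the triangle to be the only exception.

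\begin{conjecture}
For every $n\ge3$, the regular simplex is not a local minimizer of $\xi$ on $\M_n$.
\end{conjecture}

We have not identified the minimizers, nor the best constant in \eqref{eq:main}, which lies between $4/25$ and $4\sqrt3$. The shrinking joins of \S4 are natural candidates to be extremal for this inequality.

\begin{conjecture}
Every simplex satisfies $d^2(\lambda_2-\lambda_1)^2>48\,\lambda_1$.
\end{conjecture}

\end{document}
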